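\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Finding the Spectral Invariants of the Periodic Multidimensional
Schr\"{o}dinger Operator by Complex Quasimomenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Veliev's theorem that a family of spectral invariants
of the multidimensional periodic Schr\"{o}dinger operator can be constructed
from its band functions. The invariants are read off from the asymptotics of an
isolated eigenvalue at large imaginary quasimomentum.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a lattice in $\mathbb{R}^{d}$, $d\geq2$, with fundamental domain
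$F$, and let $\Gamma=\{\gamma:(\gamma,\omega)\in2\pi\mathbb{Z}\ \forall\omega
\in\Omega\}$ be the dual lattice, with fundamental domain $F^{\ast}$. Consider
\[
L(q)=-\Delta+q(x),\qquad q(x)=\sum_{\gamma\in\Gamma}q_{\gamma}e^{i(\gamma,x)},
\]
where $q$ is real and belongs to the periodic Sobolev space $W_{2}^{s}(F)$ with
$s>\frac{d}{2}+4$. By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{\gamma\in\Gamma}(1+|\gamma|^{4})|q_{\gamma}|<\infty.\label{smooth}
\end{equation}
As in \cite{V}, the measure of $F$ is normalized to $1$ and $q_{0}=0$. The
Euclidean product $(\cdot,\cdot)$ is extended bilinearly to $\mathbb{C}^{d}$,
and $\langle\cdot,\cdot\rangle$ is the inner product of $L_{2}(F)$, linear in
the first argument. For $z\in\mathbb{C}^{d}$ let $L_{z}(q)$ be the operator
$-\Delta+q$ in $L_{2}(F)$ with the conditions
\begin{equation}
\psi(x+\omega)=e^{i(z,\omega)}\psi(x),\qquad\omega\in\Omega.\label{bc}
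\end{equation}
For real $z=t$ it is self-adjoint, and its eigenvalues $\Lambda_{1}(t)\leq
\Lambda_{2}(t)\leq\dots$ are the band functions. They are the given data.

Fix a maximal element $\delta$ of $\Gamma$, which means that $\delta\neq0$ and
$\Gamma\cap\delta\mathbb{R}=\delta\mathbb{Z}$. The corresponding directional
potential is
\[
q^{\delta}(x)=\sum_{n\in\mathbb{Z}}q_{n\delta}e^{in\zeta}=Q(\zeta),\qquad
\zeta=(\delta,x).
\]
For $v\in[0,1)$ let $T_{v}(Q)$ be the operator of the problem
\[
-|\delta|^{2}\varphi^{\prime\prime}+Q\varphi=\mu\varphi,\qquad\varphi(\zeta
+2\pi)=e^{2\pi iv}\varphi(\zeta).
\]
Its eigenvalues $\mu_{n}(v)$, $n\in\mathbb{Z}$, are indexed so that they come in
the same order as the numbers $(n+v)^{2}$. If $v\neq0,\frac{1}{2}$, they are
simple, since the monodromy matrix has determinant $1$ and so cannot be the
scalar $e^{2\pi iv}$. The eigenfunctions $\varphi_{n,v}$ are normalized so that
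$|\varphi_{n,v}|^{2}$ has mean value $1$.

Let $H_{\delta}$ be the hyperplane orthogonal to $\delta$, let $\Omega_{\delta
}=\Omega\cap H_{\delta}$, and let $\Gamma_{\delta}\subset H_{\delta}$ be the
lattice dual to $\Omega_{\delta}$. For a maximal element $b$ of $\Gamma_{\delta
}$ put $S(\delta,b)=\Gamma\cap(\delta\mathbb{R}+b\mathbb{R})$ and
\[
q_{\delta,b}(x)=\sum_{\gamma\in S(\delta,b)\setminus\delta\mathbb{R}}
\frac{\gamma}{(b,\gamma)}q_{\gamma}e^{i(\gamma,x)}.
\]
Besides the numbers $\mu_{n}(v)$, the invariants in question are the following.
The first family is
\begin{equation}
J(\delta,b,n,v)=\int_{F}|q_{\delta,b}(x)|^{2}|\varphi_{n,v}(\zeta)|^{2}
dx,\qquad n\in\mathbb{Z},\quad v\neq0,\tfrac{1}{2}.\label{J}
\end{equation}
Next, fix $v\neq0,\frac{1}{2}$ and consider the expansion
\begin{equation}
|\varphi_{n,v}(\zeta)|^{2}=\sum_{k=0}^{l}A_{k}(\zeta)n^{-k}+o(n^{-l}),\qquad
n\rightarrow+\infty.\label{exp}
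\end{equation}
For every $l$ for which it holds in $L_{1}(0,2\pi)$ (in particular for
$l\leq s-1$, by Lemma 3 below) it defines
\begin{equation}
J_{k}(\delta,b)=\int_{F}|q_{\delta,b}(x)|^{2}A_{k}(\zeta)dx,\qquad0\leq k\leq
l.\label{Jk}
\end{equation}
Finally, there are the integrals
\begin{equation}
I_{0}=\int_{F}|q^{\delta}|^{2}dx,\qquad I_{1}=\int_{F}|q_{\delta,b}
|^{2}q^{\delta}dx,\label{I01}
\end{equation}
and, when $Q=q_{\delta}e^{i\zeta}+q_{-\delta}e^{-i\zeta}$, the integral
\begin{equation}
I_{2}=\int_{F}|q_{\delta,b}|^{2}(q_{\delta}^{2}e^{2i\zeta}+q_{-\delta}
^{2}e^{-2i\zeta})dx.\label{I2}
\end{equation}

Eskin, Ralston and Trubowitz \cite{ERT} used heat kernel asymptotics to show
that the band functions determine the spectra of the directional potentials,
together with integrals of the type (\ref{J}) formed with periodic and
antiperiodic eigenfunctions. Veliev \cite[Theorem 5]{V} proved that $\mu_{n}(v)$
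and (\ref{J}), (\ref{Jk})--(\ref{I2}) can be determined constructively, in any
dimension, if $s\geq6\cdot3^{d}(d+1)^{2}+d$; see also the book \cite{Vbook}, and
\cite{Valg} for an application to the inverse problem. The proof in \cite{V}
rests on high energy perturbation theory near a diffraction plane. It removes
resonant sets of quasimomenta, estimates their measure, and distinguishes the
required eigenvalue from its neighbours by its derivative.

In this paper we prove the whole of that theorem, under the weaker assumption
$s>\frac{d}{2}+4$, without any of these steps. For $y\in H_{\delta}$ put
\[
\Sigma_{v}(y)=|y|^{2}+\spec L_{v\delta+iy}(q).
\]
We show that this set is given by an explicit series formed from the band
functions, and that for two explicit vectors $h,h_{b}\in H_{\delta}$,
\begin{gather}
\Sigma_{v}(Rh)\rightarrow\{\mu_{n}(v):n\in\mathbb{Z}\}\quad\text{as
}R\rightarrow\infty,\label{main1}\\
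J(\delta,b,n,v)=\lim_{\rho\rightarrow\infty}\ \lim_{R\rightarrow\infty}4\rho
^{2}\dist\bigl(\mu_{n}(v),\Sigma_{v}(\rho b+Rh_{b})\bigr).\label{main2}
\end{gather}
The remaining invariants follow from these by one-dimensional asymptotics.

The reason for the simplification is visible when $q=0$. At the real
quasimomentum $v\delta+y$ the eigenvalues, shifted by $-|y|^{2}$, are
$|\gamma+v\delta|^{2}+2(y,\gamma)$. The two terms can cancel, and this produces
the resonances. At $v\delta+iy$ the points of $\Sigma_{v}(y)$ are
$|\gamma+v\delta|^{2}+2i(y,\gamma)$, and no cancellation is possible. When
$y\rightarrow\infty$ in a generic direction of $H_{\delta}$, all of them with
$\gamma\notin\delta\mathbb{R}$ leave every bounded set.

The use of large imaginary quasimomenta goes back to Thomas \cite{T}. The
closest precedent for (\ref{main1}) is the work of Kn\"{o}rrer and Trubowitz
\cite{KT}, where for $d=2$ the spectral curves of the directional potentials
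appear at infinity of the complex Bloch variety. Liu \cite{L} has recently used
generic imaginary rays to prove the irreducibility of this variety in all
dimensions. Its description by regularized determinants is standard (see
\cite{K}), and Lemma 2 below is an elementary case of averaging by a large drift
(compare \cite{BHN}). What we add is the formula (\ref{main2}), its short proof,
and the resulting construction. We use no result of these papers; the only
specialized fact quoted is a property of determinants from \cite{S}.

Section 2 derives the main results from three lemmas. Lemmas 1 and 2 are proved
in Section 3, and Lemma 3, which concerns only $T_{v}(Q)$, in the appendix.

\section{The Proofs of the Main Results}

We begin by passing from the band functions to complex quasimomenta. Put
\[
\Lambda_{\ast}=\min_{t}\Lambda_{1}(t),\qquad E(w)=(1-w)\exp\Bigl(w+\frac{w^{2}
}{2}+\dots+\frac{w^{d-1}}{d-1}\Bigr).
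\]
For $c>-\Lambda_{\ast}$, $\omega\in\Omega$ and $\lambda\in\mathbb{C}$ define
\begin{equation}
D_{\omega}(\lambda)=\frac{1}{|F^{\ast}|}\int_{F^{\ast}}e^{-i(t,\omega)}
\prod_{N=1}^{\infty}E\Bigl(\frac{\lambda+c}{\Lambda_{N}(t)+c}
\Bigr)dt.\label{Dw}
\end{equation}
Eigenvalues are always counted with algebraic multiplicity.

\begin{lemma}
If $|\operatorname{Im}z|^{2}<c+\Lambda_{\ast}$, then the series
\begin{equation}
\sum_{\omega\in\Omega}D_{\omega}(\lambda)e^{i(z,\omega)}\label{series}
\end{equation}
converges absolutely. Its sum is an entire function of $\lambda$ whose zeros,
with their multiplicities, are the eigenvalues of $L_{z}(q)$.
\end{lemma}

Taking $c=|y|^{2}-\Lambda_{\ast}+1$ and $z=v\delta+iy$, we thus obtain
$\Sigma_{v}(y)$ from the band functions.

Now fix $v$. For a subgroup $S$ of $\Gamma$ containing $\delta$, let
$\mathcal{H}_{S}\subset L_{2}(F)$ be the closed span of the functions
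$e^{i(\gamma+v\delta,x)}$, $\gamma\in S$, and let $P_{S}$ be the orthogonal
projection onto it. For $y\in H_{\delta}$ define in $\mathcal{H}_{S}$ the
operator
\[
M_{S}(y)=-\Delta+2(y,\nabla)+q^{S},\qquad q^{S}(x)=\sum_{\gamma\in S}q_{\gamma
}e^{i(\gamma,x)},
\]
on the $W_{2}^{2}$ functions satisfying (\ref{bc}) with $z=v\delta$. Since
$M_{\Gamma}(y)=e^{(y,x)}L_{v\delta+iy}(q)e^{-(y,x)}+|y|^{2}$, and since
$(y,\nabla)$ annihilates functions of $\zeta$, we have
\begin{equation}
\spec M_{\Gamma}(y)=\Sigma_{v}(y),\qquad M_{\delta\mathbb{Z}}(y)=T_{v}
(Q).\label{ends}
\end{equation}
The next lemma says that a large drift in a direction $a$ removes all
frequencies that are not orthogonal to $a$.

\begin{lemma}
The operators $M_{S}(y)$ have compact resolvent. Let $y,a\in H_{\delta}$,
$S^{\prime}=\{\gamma\in S:(\gamma,a)=0\}$ and
\[
\eta(R)=\sup_{\gamma\in S\setminus S^{\prime}}\bigl|1+|\gamma+v\delta
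|^{2}+2i(y+Ra,\gamma)\bigr|^{-1}
\]
(with $\eta=0$ if $S^{\prime}=S$). Then $\eta(R)\rightarrow0$ as
$R\rightarrow\infty$. Let $B$ be an open disc whose boundary does not meet
$\spec M_{S^{\prime}}(y)$. For large $R$ the operators $M_{S}(y+Ra)$ and
$M_{S^{\prime}}(y)$ have the same number of eigenvalues in $B$, and their Riesz
projections $\Pi_{R}$ and $\Pi$ for $B$ satisfy
$\Vert\Pi_{R}-\Pi P_{S^{\prime}}\Vert=O(\eta(R))$.
\end{lemma}

We shall take for $a$ the vectors $h$, $h_{b}$ and $b$. Let $\omega_{1}
,\dots,\omega_{d-1}$ be a basis of $\Omega_{\delta}$, let $\omega_{1}^{\prime
},\dots,\omega_{d-2}^{\prime}$ be a basis of $\{\omega\in\Omega_{\delta
}:(\omega,b)=0\}$, and put
\[
h=\sum_{k=1}^{d-1}\pi^{k}\omega_{k},\qquad h_{b}=\sum_{k=1}^{d-2}\pi^{k}
\omega_{k}^{\prime}\qquad(h_{b}=0\text{ if }d=2).
\]
As $\pi$ is transcendental, an element of $\Gamma$ is orthogonal to one of these
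sums only if it is orthogonal to every summand. Hence
\begin{equation}
\{\gamma\in\Gamma:(\gamma,h)=0\}=\delta\mathbb{Z},\qquad\{\gamma\in
\Gamma:(\gamma,h_{b})=0\}=S(\delta,b).\label{perp}
\end{equation}
The projection of any $\gamma\in S(\delta,b)$ onto $H_{\delta}$ lies in
$\Gamma_{\delta}\cap b\mathbb{R}=b\mathbb{Z}$. Therefore
\begin{equation}
|(b,\gamma)|\geq|b|^{2},\qquad\gamma\in S(\delta,b)\setminus\delta
\mathbb{R}.\label{gap}
\end{equation}

The precise form of (\ref{main1}) is the following.

\begin{theorem}
Let $v\in[0,1)$, and list the points of $\Sigma_{v}(Rh)$, with multiplicities,
in order of nondecreasing distance from $\Lambda_{\ast}$. For each $j$, the
$j$-th point exists for large $R$ and tends to the $j$-th lowest eigenvalue of
$T_{v}(Q)$ as $R\rightarrow\infty$.
\end{theorem}

\begin{proof}
The operator $T_{v}(Q)$ is the compression of $L_{v\delta}(q)$ to
$\mathcal{H}_{\delta\mathbb{Z}}$, so its eigenvalues lie in $[\Lambda_{\ast
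},\infty)$. Use Lemma 2 with $S=\Gamma$, $y=0$, $a=h$; by (\ref{perp}),
$S^{\prime}=\delta\mathbb{Z}$. Apply it to a disc centred at $\Lambda_{\ast}$
that contains the $j$ lowest eigenvalues of $T_{v}(Q)$, and to arbitrarily small
discs around the eigenvalues in that disc. By (\ref{ends}), for large $R$ each
small disc contains the right number of points of $\Sigma_{v}(Rh)$, and the
large disc contains no others.
\end{proof}

\begin{theorem}
Formula (\ref{main2}) holds for all $n\in\mathbb{Z}$ and $v\neq0,\frac{1}{2}$.
\end{theorem}

\begin{proof}
Write $\mu=\mu_{n}(v)$, $\varphi(x)=\varphi_{n,v}(\zeta)$ and $S=S(\delta,b)$.
Apply Lemma 2 to the group $\Gamma$, with $y=\rho b$, $a=h_{b}$ and discs
centred at $\mu$. By (\ref{ends}) and (\ref{perp}) it gives
\begin{equation}
\lim_{R\rightarrow\infty}\dist\bigl(\mu,\Sigma_{v}(\rho b+Rh_{b}
)\bigr)=\dist\bigl(\mu,\spec M_{S}(\rho b)\bigr).\label{inner}
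\end{equation}
Put $\varepsilon=1/(2\rho)$, and apply the lemma again, now to the group $S$,
with $y=0$, $a=b$, $R=\rho$. By (\ref{gap}), $S^{\prime}=\delta\mathbb{Z}$ and
$\eta(\rho)\leq\varepsilon|b|^{-2}$. Since $\mu$ is simple, for large $\rho$ a
small fixed disc centred at $\mu$ contains exactly one eigenvalue $\lambda$ of
$M_{S}(\rho b)$. It has the eigenfunction
\[
\psi=\Pi_{\rho}\varphi=\varphi+O(\varepsilon)\quad\text{in }L_{2}(F).
\]
The right-hand side of (\ref{inner}) equals $|\lambda-\mu|$, and $J\geq0$. So it
suffices to prove that
\begin{equation}
\lambda=\mu-\varepsilon^{2}J(\delta,b,n,v)+O(\varepsilon^{3}).\label{second}
\end{equation}

Let $T=L_{v\delta}(q^{\delta})$, $\partial=(b,\nabla)$ and $r=q^{S}-q^{\delta}$.
Then $T$ is self-adjoint, and
\[
T\varphi=\mu\varphi,\qquad\partial\varphi=0,\qquad(T+r+\varepsilon^{-1}
\partial)\psi=\lambda\psi.
\]
Define
\[
U=-\sum_{\gamma\in S\setminus\delta\mathbb{R}}\frac{q_{\gamma}e^{i(\gamma,x)}
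}{(b,\gamma)^{2}},\qquad u=\partial U,\qquad G=-\varphi\Delta U-2(\nabla
U,\nabla\varphi).
\]
By (\ref{smooth}) and (\ref{gap}), $U$ and $u$ are real periodic functions of
class $C^{4}$, and $G$ is a $C^{2}$ function in the domain of $T$. Moreover,
\[
\partial u=r,\qquad\nabla u=q_{\delta,b},\qquad\partial G=-\varphi\Delta
u-2(\nabla u,\nabla\varphi).
\]
Put $\chi=e^{\varepsilon u}\psi=\varphi+O(\varepsilon)$. The equation for $\psi$
becomes $\partial\chi=\varepsilon e^{\varepsilon u}(\lambda-T)\psi$. Integrating
by parts, we get for every $C^{2}$ function $f$ in the domain of $T$
\begin{equation}
\langle\chi,\partial f\rangle=\varepsilon\bigl\langle\psi,(T-\overline{\lambda
})(e^{\varepsilon u}f)\bigr\rangle.\label{test}
\end{equation}

We use this identity twice. For $f=\varphi$ its left-hand side is zero, and the
product rule gives
\[
T(e^{\varepsilon u}\varphi)=e^{\varepsilon u}\bigl(\mu\varphi+\varepsilon
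\partial G-\varepsilon^{2}|\nabla u|^{2}\varphi\bigr).
\]
Thus
\begin{equation}
(\lambda-\mu)\langle\chi,\varphi\rangle=\varepsilon\langle\chi,\partial
G\rangle-\varepsilon^{2}\langle\chi,|q_{\delta,b}|^{2}\varphi\rangle
.\label{exact}
\end{equation}
In particular $\lambda-\mu=O(\varepsilon)$. Taking $f=G$ in (\ref{test}), we now
obtain
\[
\langle\chi,\partial G\rangle=\varepsilon\langle\varphi,(T-\mu)G\rangle
+O(\varepsilon^{2})=O(\varepsilon^{2}),
\]
because $(T-\mu)\varphi=0$. Substituting this and $\chi=\varphi+O(\varepsilon)$
into (\ref{exact}) gives (\ref{second}).
\end{proof}

For the other invariants we need classical asymptotics with explicit
coefficients. Let $[f]$ denote the mean value of a $2\pi$-periodic function $f$.

\begin{lemma}
Let $v\neq0,\frac{1}{2}$ and $\sigma=|\delta|^{2}$. As $n\rightarrow+\infty$,
\begin{equation}
\mu_{n}(v)=\sigma(n+v)^{2}+\frac{[Q^{2}]}{4\sigma n^{2}}+O(n^{-3}).\label{mu}
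\end{equation}
The expansion (\ref{exp}) holds uniformly in $\zeta$ for every integer
$l\leq s-1$, in particular for $l=4$, and
\begin{equation}
\begin{gathered}
A_{0}=1,\qquad A_{1}=0,\qquad A_{2}=\frac{Q}{2\sigma},\qquad A_{3}=-2vA_{2},\\
A_{4}=3v^{2}A_{2}-\frac{Q^{\prime\prime}}{8\sigma}+\frac{3(Q^{2}-[Q^{2}
])}{8\sigma^{2}}.
\end{gathered}\label{A}
\end{equation}
\end{lemma}

We can now prove Veliev's theorem.

\begin{theorem}
Let $q\in W_{2}^{s}(F)$, $s>\frac{d}{2}+4$. For all maximal $\delta\in\Gamma$
and $b\in\Gamma_{\delta}$, the numbers $\mu_{n}(v)$, where $n\in\mathbb{Z}$ and
$v\in[0,1)$, and the invariants (\ref{J}), (\ref{Jk}), (\ref{I01}), (\ref{I2})
are determined constructively by the band functions.
\end{theorem}

\begin{proof}
Formulas (\ref{Dw}) and (\ref{series}) give the sets $\Sigma_{v}(y)$. Theorem 1
then gives all $\mu_{n}(v)$, and Theorem 2 gives all $J(\delta,b,n,v)$. Fix
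$v\neq0,\frac{1}{2}$. Since $q_{\delta,b}$ is bounded, we may insert (\ref{exp})
into (\ref{J}) and find successively, for $k=0,1,\dots,l$,
\[
J_{k}=\lim_{n\rightarrow+\infty}n^{k}\Bigl(J(\delta,b,n,v)-\sum_{j<k}J_{j}
n^{-j}\Bigr).
\]
As $I_{0}=[Q^{2}]$, formulas (\ref{mu}) and (\ref{A}) yield
\[
I_{0}=\lim_{n\rightarrow+\infty}4|\delta|^{2}n^{2}\bigl(\mu_{n}(v)-|\delta
|^{2}(n+v)^{2}\bigr),\qquad I_{1}=2|\delta|^{2}J_{2}.
\]
If $Q=q_{\delta}e^{i\zeta}+q_{-\delta}e^{-i\zeta}$, then $Q^{\prime\prime}=-Q$
and $Q^{2}-[Q^{2}]=q_{\delta}^{2}e^{2i\zeta}+q_{-\delta}^{2}e^{-2i\zeta}$. Hence
the expression for $A_{4}$ gives
\[
I_{2}=\tfrac{8}{3}|\delta|^{4}\bigl(J_{4}-(3v^{2}+\tfrac{1}{4})J_{2}\bigr).
\]
This accounts for all the invariants.
\end{proof}

\begin{remark}
As in \cite{V}, the construction consists of explicit limits of expressions in
the band functions. Nothing else about $q$ is needed: the vectors $h,h_{b}$
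depend only on the lattice, $\delta$ and $b$, and the zeros of (\ref{series}) in
a disc are found by the argument principle. The procedure differs from that of
\cite{V} in using all bands at once. We do not reprove the asymptotic formulas
for real quasimomenta that serve as tools there, and we make no claim about
stability under errors in the data.
\end{remark}

\section{The Proofs of the Lemmas}

\subsection*{The proof of Lemma 1}

We use the following facts about the Schatten class $\mathfrak{S}_{d}$
\cite[Chapters 3 and 9]{S}. If $K\in\mathfrak{S}_{d}$ has eigenvalues $k_{j}$,
then $\sum|k_{j}|^{d}<\infty$ and $\det_{d}(1-K)=\prod_{j}E(k_{j})$. If $K$ is a
holomorphic $\mathfrak{S}_{d}$-valued function of some parameters, then
$\det_{d}(1-K)$ is holomorphic in them.

The operator $L_{z}(q)$ is similar to
\[
\widetilde{L}_{z}=e^{-i(z,x)}L_{z}(q)e^{i(z,x)}=-\Delta-2i(z,\nabla)+(z,z)+q,
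\]
whose domain is the periodic space $W_{2}^{2}(F)$. As a map from $W_{2}^{2}$ to
$L_{2}$, the operator $\widetilde{L}_{z}+c$ is a polynomial in $z$ and a compact
perturbation of the isomorphism $1-\Delta$. For $z=t+iy$ the operator
$\widetilde{L}_{z}-\widetilde{L}_{t}+|y|^{2}=2i(y,t-i\nabla)$ is skew-symmetric,
so
\[
\operatorname{Re}\langle(\widetilde{L}_{z}+c)f,f\rangle\geq(c+\Lambda_{\ast
}-|y|^{2})\Vert f\Vert^{2}.
\]
Hence in the tube $|y|^{2}<c+\Lambda_{\ast}$ the map $\widetilde{L}_{z}+c$ is
injective, and therefore invertible, with holomorphic inverse. The embedding
$W_{2}^{2}\subset L_{2}$ is of class $\mathfrak{S}_{d}$, because $\sum_{\gamma
}(1+|\gamma|^{2})^{-d}<\infty$. Consequently
\[
D(z,\lambda)=\det\nolimits_{d}\bigl(1-(\lambda+c)(\widetilde{L}_{z}
+c)^{-1}\bigr)=\prod_{\Lambda\in\spec L_{z}(q)}E\Bigl(\frac{\lambda+c}
{\Lambda+c}\Bigr)
\]
is holomorphic for $z$ in the tube and $\lambda\in\mathbb{C}$. Its zeros in
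$\lambda$ are the eigenvalues of $L_{z}(q)$. It is $\Gamma$-periodic in $z$,
since the conditions (\ref{bc}) are, and for real $z$ it is the product in
(\ref{Dw}).

The integral
\[
\frac{1}{|F^{\ast}|}\int_{F^{\ast}}D(t+z,\lambda)e^{-i(t+z,\omega)}dt
\]
is holomorphic in $z$. By periodicity it equals $D_{\omega}(\lambda)$ for real
$z$, and so it does throughout the tube. Taking $z=iy$, we see that
(\ref{series}) is the Fourier series of the smooth periodic function $t\mapsto
D(t+iy,\lambda)$. It therefore converges absolutely to that function.
\rule{0.5em}{0.5em}

\subsection*{The proof of Lemma 2}

In the supremum defining $\eta(R)$, the term with index $\gamma$ is at most
$(1+|\gamma+v\delta|^{2})^{-1}$ and tends to zero as $R\rightarrow\infty$. Hence
$\eta(R)\rightarrow0$.

Put $c=1+2\sum|q_{\gamma}|$ and $P=P_{S^{\prime}}$. Let $X_{R}$ be the inverse
of $-\Delta+2(y+Ra,\nabla)+c$ in $\mathcal{H}_{S}$. It is the compact diagonal
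operator with entries
\[
\bigl(c+|\gamma+v\delta|^{2}+2i(y+Ra,\gamma)\bigr)^{-1},\qquad\gamma\in S.
\]
Thus $\Vert X_{R}\Vert\leq1/c$, the operator $X=X_{R}P$ does not depend on $R$,
and $\Vert X_{R}-X\Vert\leq\eta(R)$. Since $S^{\prime}$ is a group,
$Pq^{S}P=q^{S^{\prime}}P$. As $\sup|q^{S}|<c/2$, we have the Neumann series
\begin{align*}
K_{R} & :=(M_{S}(y+Ra)+c)^{-1}=\sum_{k\geq0}X_{R}(-q^{S}X_{R})^{k},\\
K & :=(M_{S^{\prime}}(y)+c)^{-1}P=\sum_{k\geq0}X(-q^{S}X)^{k}.
\end{align*}
The first shows that the resolvents are compact. The $k$-th terms differ in norm
by at most $(k+1)2^{-k}\eta(R)$, so $\Vert K_{R}-K\Vert\leq4\eta(R)$.

For $\lambda\in\partial B$ the operator $1-(\lambda+c)K$ has a uniformly bounded
inverse. Hence so does $1-(\lambda+c)K_{R}$ for large $R$, and
\[
(M_{S}(y+Ra)-\lambda)^{-1}=K_{R}\bigl(1-(\lambda+c)K_{R}\bigr)^{-1}
=(M_{S^{\prime}}(y)-\lambda)^{-1}P+O(\eta(R))
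\]
uniformly on $\partial B$. Integration over $\partial B$ gives the estimate for
the Riesz projections. Two projections at distance less than $1$ have the same
rank, which proves the statement on the number of eigenvalues.
\rule{0.5em}{0.5em}

\section{Appendix. The Proof of Lemma 3}

Let $m=\lfloor s\rfloor\geq5$. Here $W_{2}^{l}$ denotes the Sobolev space of
$2\pi$-periodic functions. We have $Q\in W_{2}^{m}$, so multiplication by $Q$ is
bounded in $W_{2}^{l}$ for $0\leq l\leq m$. Put $\nu=n+v$ and $\kappa=\mu
_{n}(v)-\sigma\nu^{2}$. By the min-max principle, $|\kappa|\leq\max|Q|$. The
periodic function $p=e^{-i\nu\zeta}\varphi_{n,v}$ lies in $W_{2}^{m+2}$ and
satisfies
\begin{equation}
-\sigma p^{\prime\prime}-2i\sigma\nu p^{\prime}=(\kappa-Q)p.\label{p}
\end{equation}
The operator on the left multiplies $e^{ij\zeta}$ by $\sigma j(j+2\nu)$. For
$j\neq0$, one of the numbers $|j|$, $|j+2\nu|$ is at least $\nu$, and both are
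at least $\dist(2v,\mathbb{Z})>0$. Hence
\[
\Vert p-[p]\Vert_{W_{2}^{m}}\leq C\nu^{-1}\Vert p\Vert_{W_{2}^{m}}
\]
with $C$ independent of $n$. For large $n$ we may therefore rescale $p$ so that
$[p]=1$, and then $p=1+O(\nu^{-1})$ in $W_{2}^{m}$.

Taking mean values in (\ref{p}) gives $\kappa=[Qp]$. Let $\mathcal{I}f$ be the
primitive of $f-[f]$ with mean zero, and put $\xi=(2i\sigma\nu)^{-1}$. Then
(\ref{p}) implies
\[
p=1+\xi\bigl(-\sigma p^{\prime}+\mathcal{I}(Qp-[Qp]p)\bigr).
\]
Substituting an expansion of $p$ into the right-hand side gains one power of
$\xi$ and loses one derivative. By induction on $l$,
\begin{equation}
p=\sum_{k=0}^{l}\xi^{k}p_{k}+O(\nu^{-l-1})\quad\text{in }W_{2}^{m-l}
,\qquad0\leq l\leq m,\label{pexp}
\end{equation}
with $p_{k}$ independent of $n$. The first coefficients are
\[
p_{0}=1,\qquad p_{1}=\mathcal{I}Q,\qquad p_{2}=-\sigma Q+\tfrac{1}{2}(p_{1}
^{2}-[p_{1}^{2}]).
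\]
Since $Q=p_{1}^{\prime}$, we have $[Qp_{1}^{k}]=0$ for $k\geq0$. Thus
$\kappa=[Qp]=-\sigma\xi^{2}[Q^{2}]+O(\nu^{-3})$, which is (\ref{mu}).

For $l\leq m-1$ the expansion (\ref{pexp}) is uniform in $\zeta$. Hence
$w=|\varphi_{n,v}|^{2}=|p|^{2}/[|p|^{2}]$ has a uniform expansion
\[
w=\sum_{k=0}^{l}w_{k}\nu^{-k}+O(\nu^{-l-1}),\qquad w_{0}=1,\quad[w_{k}
]=0\text{ for }k\geq1.
\]
Expanding $\nu^{-k}$ in powers of $1/n$ proves (\ref{exp}).

To find the coefficients we use the classical third order equation for squares
of solutions (see \cite{MW}). If $\sigma f^{\prime\prime}=(Q-\mu)f$, then
differentiation shows that $g=f^{2}$ satisfies $\sigma g^{\prime\prime\prime
}=4(Q-\mu)g^{\prime}+2Q^{\prime}g$. Applying this to the real and imaginary
parts of $\varphi_{n,v}$ and adding, we get
\[
4\sigma\nu^{2}w^{\prime}=-\sigma w^{\prime\prime\prime}+4Qw^{\prime}
+2Q^{\prime}w-4\kappa w^{\prime}.
\]
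Insert the expansion with $l=4$, taking derivatives in the sense of
distributions. The last term is $O(\nu^{-3})$, because $\kappa=O(\nu^{-2})$ and
$w-1=O(\nu^{-1})$. Comparing powers of $\nu$ gives $w_{1}^{\prime}=0$ and
\[
4\sigma w_{k+2}^{\prime}=-\sigma w_{k}^{\prime\prime\prime}+4Qw_{k}^{\prime
}+2Q^{\prime}w_{k},\qquad k=0,1,2.
\]
Therefore
\[
w_{1}=w_{3}=0,\qquad w_{2}=\frac{Q}{2\sigma},\qquad w_{4}=-\frac{Q^{\prime
\prime}}{8\sigma}+\frac{3(Q^{2}-[Q^{2}])}{8\sigma^{2}}.
\]
Since $\nu^{-2}=n^{-2}-2vn^{-3}+3v^{2}n^{-4}+O(n^{-5})$ and $\nu^{-4}
=n^{-4}+O(n^{-5})$, this gives (\ref{A}). \rule{0.5em}{0.5em}

\end{document}
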